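\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\RG}{{\cal R}}
\begin{document}

\begin{center}
{\Large\bf Descent relations in boundary string field theory\\ at one loop}
\vskip .2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the infrared limit of the one-loop action of bosonic boundary string field theory for a quadratic tachyon profile of strength $u$ in $25-p$ directions, $0\le p\le 22$. Bardakci and Konechny obtained the one-loop D$p$-brane tension from this limit by assuming that it commutes with the analytic continuation of the modular integral. We prove that their assumption is true for $p\ge15$ and false for $p\le14$. In the first case we also find the $1/u$ correction. In the second, a complex saddle point makes the action oscillate with exponentially growing amplitude. We then show that the descent relation holds for all these $p$ if long open string strips are given a fixed width.
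\end{abstract}

\section{Introduction}

According to Sen \cite{Sen}, the lower-dimensional D-branes of the bosonic string are lumps of the tachyon on the D25-brane. Boundary string field theory (BSFT) \cite{Witten,Shat} confirms this at tree level. The profile $a+\frac u4\sum_{i=1}^DX_i^2$ keeps the world sheet theory Gaussian, and as $u\to\infty$ the action tends to the tension of the D$p$-brane with $p=25-D$ \cite{GS,KMM}.

Bardakci and Konechny \cite{BK} extended this calculation to one loop. They placed the same couplings on both ends of a cylinder of fixed circumference and integrated over its length. The tachyonic divergences were defined by analytic continuation, as in \cite{Marcus}. Their formula for the one-loop D$p$-brane tension follows if the continued integral $W(u)$ tends to its Dirichlet value and $uW'(u)$ tends to zero. They checked this in the interior of the moduli space and at its closed string end. At the open string end they left it as a conjecture.

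Related work went in several directions. The Dirichlet limit was taken at fixed modulus in \cite{LVY}. The dependence on the world sheet metric was analyzed in \cite{CKL}, where a definition by closed string factorization was proposed. Strips of fixed width were used for a constant tachyon in \cite{AO}, and the flat annulus was studied, mainly for the superstring, in \cite{APS,NY}. On shell the continuation is now well understood as a contour prescription \cite{Wieps,EM,MW}, and complex saddle points have been used for the asymptotics of one-loop amplitudes \cite{BEM}. We know of no work that controls the open string end of the off-shell bosonic integral uniformly in $u$.

That control is the subject of this paper. The difficulty is that the open string spectrum depends on $u/T$, where $T$ is the proper time. However large $u$ is, the string returns to the Neumann spectrum at $T\sim u$, and the contour has to cross this region. We obtain three results.
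\begin{enumerate}
\item For $3\le D\le10$ the conjecture of \cite{BK} is true. The $1/u$ correction to the action is given by (\ref{Slarge}).
\item For $11\le D\le25$ it is false. There is a constant $\Phi_*$ with positive real part and nonzero imaginary part such that $W(u)\sim A\,u^{-(27-D)/2}e^{u\bar\Phi_*}$ with $A\ne0$; see (\ref{blow}).
\item If the cylinder is given a fixed width at large $T$, the action tends to the one-loop D$p$-brane tension for all $3\le D\le25$; see (\ref{final}).
\end{enumerate}
We take from \cite{BK} the modular measure and the relation between the action and the partition function. Neither has been derived from a quantum master equation, and our results are statements about the action so defined. They are proved below. The decimal constants that appear are values of elementary functions and of $\zeta$, and all remainders are bounded explicitly.

Section 2 recalls the one-loop action. Section 3 transforms it exactly to the open string channel. In section 4 we continue the Casimir energy to complex coupling, and in section 5 we derive two inequalities for it. Sections 6, 7 and 8 contain the three results, and section 9 lists some open questions.

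\section{The one-loop action}

We follow the conventions of \cite{BK}, with $\alpha'=2$ and equal couplings $u$ in $D$ directions. We assume $3\le D\le25$. For $D\le2$ there is a dilaton tadpole, and for $D=26$ the Dirichlet amplitude itself diverges. The letters $C,c$ denote positive constants that do not depend on $u\ge1$ or on the integration variable.

After removing the volume factor $V_{26-D}/(4\pi)^{(26-D)/2}$, the disc and cylinder partition functions are $B/g$ and $Z_1=c_0B^2W(u)$. Here
\[
B=e^{-a}\big(\sqrt u\,e^{\gamma u}\Gamma(u)\big)^D,\qquad c_0=\frac1{2\pi(4\pi)^{13}},\qquad f(t)=\prod_{m\ge1}(1-e^{-2mt}),
\]
and
\begin{equation}\label{W}
W(u)=\int_0^\infty dt\,e^{2t}f(t)^{D-24}z(u,t)^D,\qquad
z=\Big(t+\frac2u\Big)^{-1/2}\prod_{m\ge1}\Big[1-\Big(\frac{m-u}{m+u}\Big)^2e^{-2mt}\Big]^{-1}.
\end{equation}
The action is
\begin{equation}\label{S}
S=(1-\RG)\Big(\frac Bg+Z_1\Big),\qquad \RG=(a+Du)\partial_a+u\partial_u .
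\end{equation}
It is convenient to introduce
\[
\hat a=a-Du(\ln u+\gamma-1),\qquad
\mu(u)=\ln\frac{\Gamma(u)}{\sqrt{2\pi}\,u^{u-1/2}e^{-u}}=\frac1{12u}+O(u^{-3}).
\]
Then $\RG=\hat a\partial_{\hat a}+u\partial_u$ and $B=(2\pi)^{D/2}e^{-\hat a+D\mu}$. The tree level action is stationary in $a$ at $\hat a_*=Du\mu'(u)$, where $\RG B=0$. The loop correction to $\hat a_*$ affects $S$ only at order $g$, so through order $g^0$
\begin{equation}\label{Sstar}
S=\frac{B_*}g+c_0B_*^2\,(W-uW'),\qquad B_*=(2\pi)^{D/2}\Big(1+\frac D{6u}+O(u^{-2})\Big).
\end{equation}
If $u$ is sent to infinity under the integral sign, this becomes
\begin{equation}\label{Sp}
S_p=\frac{(2\pi)^{D/2}}g\Big(1+g\,c_0(2\pi)^{D/2}I_D\Big),\qquad I_D=\int_0^\infty dt\,t^{-D/2}e^{2t}f(t)^{-24},
\end{equation}
which is the one-loop tension given in \cite{BK}.

The integrals are defined as follows. Split them at $t=\pi$, and use $T=\pi/t$ for $t<\pi$. Multiply the tachyonic part at either end by $e^{-bt}$ or $e^{-bT}$, and continue $b$ from large positive values to zero through $\im b<0$. This turns the contour for that part into $\pi+i[0,\infty)$ or $1+i[0,\infty)$, respectively. By Cauchy's theorem the splitting point is immaterial. For $R,\beta>0$ and $\nu>1$ Hankel's formula gives
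\begin{equation}\label{hankel}
\im\int_R^{R+i\infty}dT\,T^{-\nu}e^{\beta T}=\frac{\pi\beta^{\nu-1}}{\Gamma(\nu)} .
\end{equation}

The part $W_{\rm cl}$ coming from $t>\pi$ is harmless. Its tachyonic term is $e^{2t}(t+2/u)^{-D/2}$. On their respective contours this term, the rest of the integrand, and their derivatives with respect to $1/u$ are bounded by $C|t|^{-D/2}$. Hence $W_{\rm cl}$ is a continuously differentiable function of $1/u$ up to $1/u=0$.

\section{Open string channel}

Put $s=ut=\pi u/T$. The open string frequencies are $k_n/\pi$, where
\begin{equation}\label{kn}
k_n=\pi n+2\arctan\frac s{k_n},\qquad n=0,1,\dots,\qquad
\frac{dk_n}{ds}=\frac{2k_n}{k_n^2+s^2+2s}.
\end{equation}
The numbers $k_n^2$ are the eigenvalues of $-\psi''$ on $[0,1]$ with $\psi'(0)=s\psi(0)$ and $\psi'(1)=-s\psi(1)$. For $s>0$ we have $\pi n<k_n<\pi(n+1)$ and $k_n^2=\pi^2n^2+4s+O(n^{-2})$. Hadamard factorization, normalized at $x\to\infty$, gives
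\begin{equation}\label{prod}
x^2+s^2+2sx\coth x=(x^2+k_0^2)\prod_{n\ge1}\frac{x^2+k_n^2}{x^2+\pi^2n^2}.
\end{equation}
Define
\begin{equation}\label{kappa}
L(x)=\ln\frac{x^2+s^2+2sx\coth x}{(x+s)^2}=\ln\Big(1+\frac{4sx}{(x+s)^2(e^{2x}-1)}\Big),\qquad
\kappa(s)=\frac1s\int_0^\infty L\,dx .
\end{equation}
Clearly $\kappa>0$ for $s>0$. Since $1-e^{-2x}\big(\frac{x-s}{x+s}\big)^2=(1-e^{-2x})e^{L(x)}$, we also have
\begin{equation}\label{h}
h(s)\equiv\frac{\pi^2}{12s}-\kappa(s)=-\int_0^\infty dx\,\ln\Big[1-e^{-2sx}\Big(\frac{x-1}{x+1}\Big)^2\Big].
\end{equation}
Up to terms local on the boundary, $-sh/2\pi^2$ is the Casimir energy found in \cite{BK}; see also \cite{Robin}.

For a function $G$ vanishing at infinity let
\[
{\cal D}[G]=\lim_{N\to\infty}\Big(\tfrac12G(0)+\sum_{m=1}^NG(mt)-\frac1t\int_0^{Nt}G\,dx\Big)
=\int_0^\infty\big(\{x/t\}-\tfrac12\big)G'(x)\,dx .
\]
Since $L(0)=\ln(1+2/s)$, the definition of $z$ reads $z=t^{-1/2}f(t)^{-1}\exp(-u\kappa-{\cal D}[L])$. The product formulas for $\sinh$ and $\Gamma$ give
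\[
{\cal D}\Big[\ln\frac{x^2+k^2}{x^2+l^2}\Big]=\ln\frac{1-e^{-2Tk}}{1-e^{-2Tl}},\qquad
{\cal D}\Big[\ln\frac{x^2+s^2}{(x+s)^2}\Big]=\ln(1-e^{-2\pi u})+2\mu(u).
\]
We may apply ${\cal D}$ to the logarithm of (\ref{prod}) term by term, because the $n$th term has total variation $O(n^{-2})$. Using $e^{t/12}/f(t)=T^{-1/2}e^{\pi T/12}/f(\pi T)$ we obtain the exact relation
\begin{equation}\label{dual}
e^{t/12}z(u,t)=\pi^{-1/2}e^{-2\mu(u)}\,e^{\pi T/12-u\kappa(s)}\prod_{n\ge0}\big(1-e^{-2Tk_n}\big)^{-1}.
\end{equation}
This has the form expected from the boundary thermodynamic Bethe ansatz \cite{LMSS}, with all factors fixed.

The integrand of (\ref{W}) is therefore $\pi^{1-D/2}e^{-2D\mu}\,T^{-\nu}e^{u\Phi(s)}P_0P_1\,dT$, where
\begin{gather}
\nu=14-\frac D2,\qquad \Phi(s)=\frac{2\pi^2}s-D\kappa(s),\qquad \omega(s)=\frac{2\pi k_0}s,\label{Phi}\\
P_0=\big(1-e^{-u\omega}\big)^{-D},\qquad P_1=f(\pi T)^{D-24}\prod_{n\ge1}\big(1-e^{-2Tk_n}\big)^{-D}.\nonumber
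\end{gather}
As observed in \cite{BK}, the divergent states are the ground state and its excitations by the lowest mode. Accordingly
\begin{equation}\label{split}
W=W_{\rm cl}+\pi^{1-D/2}e^{-2D\mu}\,(J_0+J_1+J_2),
\end{equation}
\[
J_0=\int_1^{1+i\infty}\!\frac{dT}{T^\nu}\,e^{u\Phi},\quad
J_1=\int_1^{1+i\infty}\!\frac{dT}{T^\nu}\,e^{u\Phi}(P_0-1),\quad
J_2=\int_1^{\infty}\frac{dT}{T^\nu}\,e^{u\Phi}P_0(P_1-1).
\]
The analyticity and the bounds needed to rotate the first two contours are established in the next section.

On the real axis $e^{u\Phi}\le e^{2\pi T}$ and $|P_1-1|\le Ce^{-2\pi T}$. Also $P_0\le C$, because $k_0\ge\pi s/(s+2)$. So the integrand of $J_2$ is bounded by $CT^{-\nu}$, and $J_2=O(1)$ for every $D\le25$.

\section{Casimir energy at complex coupling}

Integrate the logarithm of (\ref{prod}) over $0<x<X$, adding and subtracting $4s/(x^2+\pi^2n^2)$ in the $n$th term. Since $\sum_nn^{-1}\arctan(X/\pi n)=\frac\pi2(\ln(X/\pi)+\gamma)+o(1)$, the limit $X\to\infty$ gives
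\begin{equation}\label{modes}
\kappa=\frac\omega2+2\Big(\ln\frac s\pi+\gamma-1\Big)-\rho(s),\qquad
\rho(s)=-\frac\pi s\sum_{n\ge1}\Big(k_n-\pi n-\frac{2s}{\pi n}\Big).
\end{equation}
For complex $s$ an eigenfunction satisfies (compare \cite{BKL})
\begin{equation}\label{energy}
k^2\int|\psi|^2=\int|\psi'|^2+s\big(|\psi(0)|^2+|\psi(1)|^2\big).
\end{equation}
Thus for $\im s>0$ every $k_n$ can be taken in the open first quadrant. On a compact set of $s$, all but finitely many $k_n$ are analytic and the corresponding terms of $\rho$ are uniformly $O(n^{-3})$. The sum of the remaining $k_n$ is analytic by the argument principle. So (\ref{modes}) continues $\kappa$ to the plane cut along $s\le0$, with $\kappa(\bar s)=\overline{\kappa(s)}$. Values on the cut will always be taken from above.

Near the origin $\kappa-2\ln s$ is meromorphic in $\sqrt s$. At large $s$ we rotate the contour in (\ref{kappa}) to $\arg x=\pi/4$. On this ray $|x+s|\ge c|s|$ for $-\pi/8\le\arg s\le9\pi/8$, and the logarithm can be expanded. Hence
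\begin{equation}\label{asym}
\kappa=\frac{\sqrt2\,\pi}{\sqrt s}+2\ln s+O(1)\quad(s\to0),\qquad
\kappa=\frac{\pi^2}{6s^2}+O(s^{-3})\quad(s\to\infty).
\end{equation}
Both expansions are uniform in the closed upper half plane and may be differentiated.

For $s$ in the open first quadrant we can rotate the contour in (\ref{h}) to the negative imaginary axis. The result is analytic for all $\im s>0$:
\begin{equation}\label{rot}
h(s)=i\int_0^\infty dx\,\ln\big(1-e^{2isx+4i\arctan x}\big).
\end{equation}
Now $|\arg(1-\zeta)|\le\arcsin|\zeta|$ for $|\zeta|<1$, and $\int_0^\infty\arcsin(e^{-y})\,dy=\frac\pi2\ln2$. Therefore
\begin{equation}\label{key}
|\re h(s)|\le\frac{\pi\ln2}{4\im s}.
\end{equation}

We also need the lowest mode for $\re s\ge0$, $s\neq0$. By (\ref{energy}) every root with $\re k>0$ has $|\im k|\le\re k$ and $\re(s/k)>0$. By (\ref{kn}) it cannot lie on a line $\re k\in\pi\mathbb Z$. By continuity there is exactly one root in $0<\re k<\pi$. So $k_0$ is bounded and analytic, and $\re\omega>0$. At the two ends $\omega\sim2\sqrt2\,\pi s^{-1/2}$ and $2\pi^2/\omega=s+2+o(1)$. It follows that $\re\omega\ge c\min(1,\re s^{-1})$, that is,
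\begin{equation}\label{gap}
\re(u\omega)\ge c\qquad\text{for }\re T\ge1 .
\end{equation}

Next consider the cut $s=-w$. There the eigenvalues are real and simple, hence analytic in $s$. The lowest is $-4y_0^2$, with $w=2y_0\tanh y_0$. The next vanishes at $w=2$, where $k_1^2\simeq6(s+2)$, and for $w>2$ it is $-4y_1^2$, with $w=2y_1\coth y_1$. All the others are positive. Thus $\kappa$ is analytic across the cut except at $s=-2$. Near that point it is analytic in $\sqrt{s+2}$, and
\begin{equation}\label{branch}
\kappa=\kappa(-2)-\frac\pi2\sqrt{6(s+2)}+O(s+2).
\end{equation}
Setting $y_1=0$ for $w\le2$, we find from (\ref{modes})
\[
m(w)\equiv\im\kappa(-w)=\pi\,(2-\coth y_0-\tanh y_1).
\]
We claim that
\begin{equation}\label{mono}
m'>0\ \text{ for }0<w<2,\qquad m'<0\ \text{ and }\ m>0\ \text{ for }w>2 .
\end{equation}
The first inequality holds because $y_0$ increases with $w$. For $w>2$,
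\[
\frac{m'}\pi=\frac1{A_+(y_0)}-\frac1{A_-(y_1)},\qquad A_\pm(y)=(\tanh y)^{\pm2}(\sinh2y\pm2y).
\]
The function $A_-$ is increasing, since it is the derivative of $2v^{-1}\operatorname{artanh}v$ at $v=\tanh y$. The inequality $A_-(y)<A_+(y)$ is equivalent to $y>\sinh2y\cosh2y/(1+\cosh^22y)$, so it holds for $y>1$. As $y_1<w/2<y_0$ and $y_0>1$, we get $A_-(y_1)<A_-(y_0)<A_+(y_0)$. Hence $m'<0$, and $m>0$ because $m(\infty)=0$.

Finally we show that
\begin{equation}\label{neg}
\re\Phi(-w)<0\qquad\text{for }w\ge2 .
\end{equation}
The function $k-2\arctan(k/w)$ is increasing and convex for $k\ge0$. Let $K(j)$ be the point where it equals $\pi j$. Then $K$ is concave, $K(0)=0$, and $k_n=K(n-1)$ for $n\ge2$. Moreover
\[
\pi\int_0^NK\,dj=\tfrac12K(N)^2-w\ln\big(1+K(N)^2/w^2\big),\qquad K(N)=\pi(N+1)-\frac{2w}{\pi(N+1)}+O(N^{-3}).
\]
Substitution in (\ref{modes}) gives
\[
\re\kappa(-w)=\frac\pi w\lim_{N\to\infty}\Big[\int_0^NK\,dj-\sum_{j=1}^{N-1}K(j)-\tfrac12K(N)\Big].
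\]
The trapezoid rule underestimates the integral of a concave function. So $\re\kappa(-w)\ge0$, which proves (\ref{neg}).

\section{Two inequalities}

The behavior of $J_1$ and $J_0$ will be controlled by the numbers
\[
U_D=\sup_{\theta>0}U(i\theta),\quad U(s)=-\re\Big(\kappa+\frac\omega D\Big),\qquad\qquad
V_D=\frac1D\min_{0\le\phi\le\pi}\re\Phi(e^{i\phi}).
\]
In this section we prove
\begin{equation}\label{UV}
U_D=0\quad(D\le11),\qquad\qquad V_D>U_D\ge0\quad(11\le D\le25).
\end{equation}
Since $U\to0$ at infinity, $U_D\ge0$. Since $\re\omega>0$, $U_D$ is nondecreasing in $D$. As functions of $1/D$, $U_D$ is a supremum and $V_D$ a minimum of linear functions, so $V_D-U_D$ is concave. It therefore suffices to show
\begin{equation}\label{ends}
U_{11}\le0,\qquad V_{11}\ge0.002,\qquad U_{25}\le0.211,\qquad V_{25}\ge0.214 .
\end{equation}

\paragraph{Expansion in the unit disc.}
Lagrange inversion of (\ref{kn}) gives, with $y=\pi n$ and $n\ge1$,
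\[
k_n=y+\frac{2s}y-\frac{4s^2}{y^3}+\Big(\frac{16}{y^5}-\frac2{3y^3}\Big)s^3+\Big(\frac{16}{3y^5}-\frac{80}{y^7}\Big)s^4
+\Big(\frac2{5y^5}-\frac{40}{y^7}+\frac{448}{y^9}\Big)s^5+\dots
\]
Summing over $n$ we obtain the coefficients of $\rho=\sum_{j\ge1}\rho_js^j$:
\begin{equation}\label{rho}
\rho_1=0.487175,\quad\rho_2=-0.089125,\quad\rho_3=0.027134,\quad\rho_4=-0.009614 .
\end{equation}
We bound the remaining terms for $|s|\le1$, treating odd and even $n$ separately.

The odd factors of (\ref{prod}) multiply to $1+s\tau(x)$, where $\tau=x^{-1}\tanh(x/2)\le\frac12$. Their contribution to $\rho$ is
\[
-\frac1s\int_0^\infty\big[\ln(1+s\tau)-s\tau\big]dx=\sum_{j\ge1}\frac{(-1)^{j+1}s^j}{j+1}\int_0^\infty\tau^{j+1}dx .
\]
By the series for $k_n$, the coefficient with $j=4$ has modulus less than $0.00972$. So the terms with $j\ge5$ add up to at most $0.00972\sum_{j\ge5}5\cdot2^{4-j}/(j+1)<0.0072$.

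For even $n\ge2$ put $\delta=k_n-\pi n$, so that $s=(\pi n+\delta)\tan(\delta/2)$. On $|\delta|=2$ the right side has modulus at least $R_n=(\pi n-2)\tanh1$, because $|\arctan v|\le\operatorname{artanh}|v|$. By Rouch\'e's theorem $\delta(s)=\sum a_js^j$ maps $|s|<R_n$ injectively into $|\delta|<2$. Comparing areas gives $j|a_j|^2R_n^{2j}\le4$. With $R_2>3.262$ and $R_n>2n$ for $n\ge4$, the remainder is at most
\[
\frac{2\pi}{\sqrt6}\sum_{n=2,4,\dots}\frac{R_n^{-6}}{1-1/R_n}<0.0031 .
\]
The four terms (\ref{rho}) thus represent $\rho$ with an error below $0.0103$.

For the lowest mode write $k_0=\sqrt{2s}\,q$ and $Y=k_0^2/4$. Then
\[
Y=\frac{s/2}{1+sG(Y)/2},\qquad q^{-2}=1+\frac s2G(Y),\qquad
G(Y)=\frac1Y-\frac{\cot\sqrt Y}{\sqrt Y}=\frac13+\frac Y{45}+\frac{2Y^2}{945}+\dots
\]
The coefficients of $G$ are positive and $G(0.61)<0.34774$. For $|s|\le1$ the right side of the first equation therefore maps $|Y|\le0.61$ into $|Y|\le0.6053$, and its unique fixed point is $k_0^2/4$. It follows that $|Y-s/2|=|YsG/2|<0.1053$, and then
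\[
\Big|q^{-2}-1-\frac s6-\frac{s^2}{180}\Big|\le\frac12\Big(\frac{0.1053}{45}+0.00085\Big)<0.0016 .
\]
Let $q_2=1-s/12+11s^2/1440$. We have $|q_2|<1.091$, and direct multiplication gives $|q_2^2(1+s/6+s^2/180)-1|<0.00154$. Hence $|q_2^2/q^2-1|<0.00345$. Together with the Schwarz lemma this yields
\begin{equation}\label{q}
|q-q_2|\le0.00189\,|s| .
\end{equation}
On $|s|=1$ the resulting error in $\omega/2=\sqrt2\,\pi s^{-1/2}q$ is below $0.0084$.

\paragraph{The unit semicircle.}
Put $x=\cos\phi$ and use $2(1-\gamma+\ln\pi)=3.135028$. By (\ref{modes}), (\ref{rho}) and (\ref{q}), $\re\Phi(e^{i\phi})/D$ differs by less than $0.019$, rounding included, from
\begin{align*}
N_D(x)={}&3.21454+\Big(\frac{2\pi^2}D+0.40577\Big)x-0.10134x^2+0.10854x^3-0.07691x^4\\
&-\sqrt{\frac{1+x}2}\,(4.03870+0.06788x).
\end{align*}
Write $N_D'=E_D-F$, where
\begin{align*}
E_D&=2\pi^2/D+0.40577-0.20268x+0.32562x^2-0.30764x^3,\\
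F&=1.4039\,(1+x)^{-1/2}+0.0720\,(1+x)^{1/2}.
\end{align*}
Both functions decrease on $(-1,1]$. They take the following values.
\[
\begin{array}{c|cccccc}
x&-1&-0.5&0&0.5&0.8&1\\\hline
E_{25}&2.031&1.417&1.195&1.137&1.084&\\
F&&2.036&1.476&1.234&1.143&1.095
\end{array}
\]
On each interval $E_{25}$ at the left end is smaller than $F$ at the right end. So $N_{25}$ decreases, and $N_{25}\ge N_{25}(1)>0.2335$. This gives $V_{25}\ge0.214$.

For $x\ge0$ we have $N_{11}\ge N_{25}$. For $x\le0$ the function $N_{11}$ is convex, because
\[
-F'\ge0.66\,(1+x)^{-3/2}\ge0.66\big(1+\tfrac32|x|+\tfrac{15}8x^2\big)>-E_{11}' .
\]
Now $N_{11}(-0.7)>0.0232$ and $0<N_{11}'(-0.7)<0.005$. The tangent line at this point shows that $N_{11}>0.021$ on $[-1,0]$. Hence $V_{11}\ge0.002$.

\paragraph{The imaginary axis.}
Write $k_0(i\theta)=\xi+i\eta$. Then $U(i\theta)=\re h(i\theta)-2\pi\eta/D\theta$.

For $\theta\le1$, equation (\ref{q}) gives $\eta\ge\sqrt\theta\,(1-0.094\,\theta)$, and (\ref{rho}) with its remainder gives $\re\rho(i\theta)\le0.09$. With $\lambda=\pi(1+2/D)$, equation (\ref{modes}) implies
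\[
U(i\theta)\le3.226+0.094\lambda-2\ln\theta-\lambda\theta^{-1/2}\le3.226+0.094\lambda+4\ln\frac4\lambda-4 .
\]
The right side is negative for $D=11$ and less than $0.204$ for $D=25$.

For $\theta\ge1$ we use (\ref{rot}) in the form
\[
\re h(i\theta)=\int_0^\infty{\cal A}\,dx,\qquad{\cal A}=\arctan\frac{\sin\psi}{e^{2\theta x}-\cos\psi},\qquad\psi=4\arctan x .
\]
Since ${\cal A}\le4x/(e^{2\theta x}-1)$, we have
\begin{equation}\label{h1}
\re h(i\theta)\le\pi^2/6\theta^2 .
\end{equation}
For a second bound, note that ${\cal A}<0$ for $x>1$. For $\frac6{11}\le x\le1$ we have $\cos\psi<0$ and
\[
\sin\psi=\frac{4x(1-x^2)}{(1+x^2)^2}\le\frac{11}5(1-x).
\]
The last step follows from $2.2(1+x^2)^2-4x(1+x)\ge2.6x^2-4x+1.65>0$. Let $\chi$ be $0$ for $x\le\frac6{11}$, $1$ for $x\ge1$, and linear in between. Then ${\cal A}\le\arcsin(e^{-2\theta x})-\chi e^{-2\theta x}$ for all $x$. Integrating the second term by parts and applying Jensen's inequality, we get
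\begin{equation}\label{h2}
\theta\,U(i\theta)\le0.5444-\tfrac12e^{-17\theta/11}-2\pi\eta/D .
\end{equation}

It remains to bound $\eta$. The equation $\cot(k_0/2)=k_0/i\theta$ is equivalent to
\[
\xi\sin\xi=\eta\sinh\eta,\qquad\theta=\xi\,(\cosh\eta-\cos\xi)/\sinh\eta .
\]
So $\xi$ determines $\theta$, and increases with it from $0$ to $\pi$. Since $\xi\sin\xi$ is log-concave, $\eta$ first rises and then falls. It exceeds $1$ for $1.3\le\xi\le2.5$. Thus $\eta$ rises through $1$ at some $\xi<1.3$, where $\theta<1.42$, and falls through $1$ at some $\xi>2.5$.

Beyond the second crossing,
\[
\theta\eta=\xi\Big(\eta\coth\eta-\frac{\eta\cos\xi}{\sinh\eta}\Big)>2.5\,(1+0.85\cdot0.8)>4 ,
\]
and in particular $\theta>4$. There (\ref{h1}) gives $U<0$ for $D=11$ and $U<0.11$ for $D=25$.

Between $\theta=1$ and the second crossing we have $\eta\ge0.906$, and $\eta\ge1$ once $\theta\ge1.42$. For $D=11$ the right side of (\ref{h2}) is less than $0.5444-0.055-0.517$ if $\theta\le1.42$, and less than $0.5444-0.571$ otherwise. Both numbers are negative. For $D=25$ it is at most $0.3168-\frac12e^{-17\theta/11}$. This is below $0.211$ at $\theta=1$ and has slope below $0.17$, so it is less than $0.211\,\theta$. This completes the proof of (\ref{ends}) and (\ref{UV}).

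We can now bound $J_1$. The function $U$ is harmonic in the right half plane, and tends to $0$ at infinity and to $-\infty$ at the origin. So $U\le U_D$ throughout. By (\ref{gap}), $|P_0-1|\le C|e^{-u\omega}|$ on $\re T=1$. Therefore
\begin{equation}\label{J1}
|e^{u\Phi}P_0-e^{u\Phi}|\le C\,|e^{u(\Phi-\omega)}|\le C\,e^{uDU_D}\quad(\re T=1),\qquad J_1=O(e^{uDU_D}).
\end{equation}

\section{Descent to D$p$-branes with $p\ge15$}

Let $3\le D\le10$. In $J_0$ we deform the contour to the arc $|T|=1$, $0\le\arg T\le3\pi/4$, followed by the ray $\arg T=3\pi/4$. This is allowed because $\nu>1$ and, by (\ref{asym}), $\re\kappa>0$ at large $|T|$ in the region swept out. On the arc $u\Phi$ is bounded. On the ray we write $\Phi=(24-D)\pi^2/12s+Dh$ and use (\ref{key}):
\begin{equation}\label{ray}
\re\Phi\le\frac1{|\im s|}\Big[-(24-D)\frac{\pi^2}{24}+D\,\frac{\pi\ln2}4\Big].
\end{equation}
The bracket is negative for $D<24\pi/(\pi+6\ln2)=10.3\ldots$

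Combining this with (\ref{J1}), (\ref{UV}) and the bound on $J_2$, we see that all three integrands are bounded by $C|T|^{-\nu}$ on contours that do not depend on $u$.

Their derivatives are controlled by $\partial_u(u\Phi)=-D(s\kappa)'$ and $\partial_u(Tk_n)=\pi k_n'$. By (\ref{asym}), $|(s\kappa)'|\le C|s|^{-2}$ for $|\arg s|\le3\pi/4$. By (\ref{kn}), $|k_0'|\le C|s|^{-2}$ for $\re s\ge0$, and $0<k_n'\le2\pi(n+1)s^{-2}$ for $s>0$. Hence $u^2\partial_u$ of each integrand is bounded by $C|T|^{2-\nu}$. This is integrable, since $\nu\ge9$.

The integrands and these derivatives have pointwise limits, so dominated convergence applies. The limiting integrands are analytic, and their contours can be turned back to those that define $I_D$. We conclude that
\begin{equation}\label{Wlarge}
W=I_D+\frac{W_1}u+o(u^{-1}),\qquad uW'=-\frac{W_1}u+o(u^{-1}),
\end{equation}
where $W_1$ is obtained by expanding (\ref{W}) under the integral sign. This proves the conjecture of \cite{BK} for $D\le10$.

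To evaluate $W_1$, note that $z(u,t)=z(\infty,t+2/u)+O(u^{-2})$ at fixed $t$, with $z(\infty,t)=t^{-1/2}/f(t)$. Thus
\[
W_1=-2D\int dt\,t^{-D/2}e^{2t}f^{-24}\Big(\frac1{2t}+\frac{f'}f\Big)=-\frac D6I_D-\frac{D(24-D)}{24}I_{D+2}.
\]
We used $-24f'/f=\partial_t\ln(e^{2t}f^{-24})-2$ and integrated by parts. The boundary terms vanish at the ends of the rotated contours. Substituting in (\ref{Sstar}), we find
\begin{equation}\label{Slarge}
S=\frac{B_*}g+c_0(2\pi)^D\Big[I_D-\frac{D(24-D)}{12u}\,I_{D+2}+o(u^{-1})\Big]\ \longrightarrow\ S_p .
\end{equation}
The leading correction is set by the one-loop tension of the D$(p-2)$-brane.

It was also asked in \cite{BK} whether the decay rate decreases monotonically to its D$p$-brane value. Let $\im_o$ denote the imaginary part that comes from the open string end. By (\ref{hankel}), $\im_oI_D=\pi^{2-D/2}(2\pi)^{\nu-1}/\Gamma(\nu)$. The boundary terms at the splitting point are real, so (\ref{Wlarge}) holds for $\im_o$ separately. At $\hat a=\hat a_*$ it gives
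\begin{equation}
\im_oZ_1=c_0(2\pi)^D\,\im_oI_D\,\Big[1-\frac D{6u}\Big(\frac{(24-D)(26-D)}{16\pi^2}-1\Big)+o(u^{-1})\Big].
\end{equation}
For $D\le10$ the correction is negative. The rate approaches its limit from below, so the answer is no.

\section{The saddle point for $p\le14$}

Now let $11\le D\le25$. The relation between $T$ and $s$ reverses the sign of the imaginary part, so we work with the complex conjugate
\begin{equation}\label{J0}
\overline{J_0}=(\pi u)^{1-\nu}\int_0^{\pi u}ds\,s^{\nu-2}e^{u\Phi(s)} .
\end{equation}
The path lies in the upper half plane. It may leave the origin in any direction with $\pi/2<\arg s\le\pi$, since $\re\Phi\to-\infty$ there.

First we check that $\Phi'<0$ on the positive axis. We have $s^2\Phi'=(D-24)\pi^2/12+Ds^2h'$. By (\ref{h}) $h'<0$, which settles $D\le24$. For $D=25$, differentiate (\ref{h}) and keep only the first term in the expansion of the logarithm:
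\[
-s^2h'\ge\frac12\int_0^\infty dy\,ye^{-y}\Big[1-\operatorname{sech}^2\Big(\frac12\ln\frac y{2s}\Big)\Big]
\ge\frac12\Big[1-\Big(\frac{16}{27}\Big)^{2/3}\Big(\frac{32}{15}\Big)^{1/3}\Big]>0.045 .
\]
The second step is H\"older's inequality with exponents $\frac32,3$ and measure $dy/y$. Since $25\cdot0.045>\pi^2/12$, the claim follows.

Next we count the critical points by following the argument of $Q=s^2\Phi'$ around the upper half plane. By (\ref{asym}), $Q\to-2\pi^2$ at $0$ and at $\infty$. On the cut $\im Q=Dw^2m'(w)$, whose sign is given by (\ref{mono}). By (\ref{branch}), $Q\simeq D\pi\sqrt6\,(s+2)^{-1/2}$ near $-2$.

From $s=-\infty$ to $-2$, therefore, $\arg Q$ goes from $-\pi$ to $-\pi/2$ inside $(-\pi,0)$. On a small arc over $-2$ it rises to $0$. From $-2$ to $0$ it goes to $\pi$ inside $(0,\pi)$. It does not change along the positive axis or at infinity. The total change is $2\pi$, so $\Phi$ has exactly one critical point $s_*$ in the upper half plane, and it is nondegenerate. Put $\Phi_*=\Phi(s_*)$.

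Two curves of steepest descent leave $s_*$. On them $\Phi=\Phi_*-\sigma$ with $\sigma$ real and increasing. If $\sigma\to\infty$ the curve ends at $0$, because $\Phi$ is bounded away from that point. Otherwise it ends at some other boundary point, possibly $\infty$, because the solutions of $\Phi={\rm const}$ are isolated and there is no second critical point.

Note that $\Phi$ is injective near every boundary point of the half plane. At regular points this follows from $\Phi'\neq0$, and at $-2$ from (\ref{branch}). At $0$ and $\infty$ it follows because the derivatives of $1/\Phi$ in $s$ and of $\Phi$ in $1/s$ have nonzero limits on a half disc.

A curve cannot end on the positive axis or at $\infty$. The descent curves arriving at those points lie along the axis itself. It cannot end on $(-2,0)$ either. There $\im\Phi'>0$, so the descent direction $-1/\Phi'$ points into the upper half plane. Each curve therefore ends at $0$ or on $(-\infty,-2]$.

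The two curves cannot have the same endpoint. By injectivity they would coincide near it, and hence all the way back to $s_*$. They cannot end at different points of $(-\infty,-2]$, since $\im\Phi=-Dm$ is strictly monotonic there. So one ends at $0$ and the other at a point $-w_*\le-2$.

Together they form a path $\Gamma$ from $0$ to $-w_*$ on which $\im\Phi$ is constant and $\re\Phi$ is largest at $s_*$. This path must cross the unit semicircle. From (\ref{UV}) and (\ref{mono}) we obtain
\begin{equation}\label{star}
\re\Phi_*\ge DV_D>DU_D\ge0,\qquad\im\Phi_*=-Dm(w_*)\ne0 .
\end{equation}

For $\pi u>w_*$ we deform the path in (\ref{J0}) into three pieces: $\Gamma$, the segment from $-w_*$ to $-\pi u$, and the semicircle $|s|=\pi u$. The segment contributes at most $1/(\nu-1)$ in modulus, by (\ref{neg}). The semicircle contributes $O(1)$, because $u\Phi$ is bounded on it. Laplace's method applies on $\Gamma$. By (\ref{J1}) and (\ref{star}), $J_1$ is exponentially smaller than the saddle contribution, and $J_2$ and $W_{\rm cl}$ are bounded. Hence
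\begin{equation}\label{blow}
W(u)=A\,u^{-(27-D)/2}\,e^{u\bar\Phi_*}\big(1+O(u^{-1})\big),\qquad
|A|=\frac{|s_*|^{(24-D)/2}}{\pi^{12}}\sqrt{\frac{2\pi}{|\Phi''(s_*)|}} .
\end{equation}

The real and imaginary parts of $W$ take exponentially large values of both signs. In particular the would-be decay rate is negative for arbitrarily large $u$.

The combination that enters the action is $W-uW'=-u^2(W/u)'$. Suppose its real or imaginary part were bounded on one side by $Ce^{cu}$ with $c<\re\Phi_*$. Integration would give a one-sided bound of the same kind for $W/u$, contradicting (\ref{blow}). So the one-loop action is also unbounded in both directions, and the conjecture of \cite{BK} fails for every $11\le D\le25$.

\section{Loop corrected tensions for all $p$}

The saddle lies at $|T|=\pi u/|s_*|$. It appears because a cylinder of fixed circumference becomes arbitrarily thin as $T\to\infty$. This suggests holding the circumference fixed for long cylinders and the width fixed for long strips. That is the behavior of the minimal area metrics of open-closed string field theory \cite{Zwiebach}. For a constant tachyon, a fixed width was used at all moduli in \cite{AO}.

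Choose $T_0>0$ and give the cylinder the circumference $2\pi\Lambda$, with $\Lambda=\max(1,T/T_0)$. When $D=25$ we require $T_0\ne1,5$. Rescaling the circumference back to $2\pi$ runs the couplings along $\RG$, to $(\Lambda\hat a,\Lambda u)$. We therefore define
\begin{equation}\label{new}
Z_1=c_0\int_0^\infty dt\,B(\Lambda\hat a,\Lambda u)^2\,e^{2t}f(t)^{D-24}\,z(\Lambda u,t)^D
\end{equation}
and keep (\ref{S}). The region $T<T_0$ is unchanged, and is treated like $W_{\rm cl}$.

For $T>T_0$ the variable $s=\Lambda ut$ takes the constant value $s_0=\pi u/T_0$. The factors $e^{\pm2D\mu}$ in $B^2$ and in (\ref{dual}) cancel. This region contributes
\begin{equation}\label{sum}
c_0(2\pi)^D\pi^{1-D/2}\sum_jd_j\,{\cal E}(M_j),\qquad{\cal E}(M)=\int_{T_0}^\infty dT\,T^{-\nu}e^{-2\pi MT}.
\end{equation}
Here $j$ runs over nonnegative integers $N$ and $N_{n,i}$, with $n\ge0$ and $1\le i\le D$. The weight $d_j$ is the coefficient of $e^{-2\pi NT}$ in $f(\pi T)^{D-24}$, and
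\[
M_j=-1+\Delta+N+\frac1\pi\sum_{n,i}N_{n,i}\,k_n(s_0),\qquad\Delta=\frac{2\hat a+Du\,\kappa(s_0)}{2\pi T_0}.
\]
The masses no longer depend on $T$, and only finitely many $M_j$ are negative. By (\ref{hankel}) the open string imaginary part is given exactly, for all $a$ and $u>0$, by
\begin{equation}
\im_oZ_1=\frac{c_0(2\pi)^D\pi^{2-D/2}}{\Gamma(\nu)}\sum_{M_j<0}d_j\,(2\pi|M_j|)^{\nu-1}.
\end{equation}

Now set $\hat a=\hat a_*=-D/12u+O(u^{-3})$ and let $u\to\infty$. By (\ref{asym}), $\Delta$ and $\RG\Delta$ are $O(1/u)$. By (\ref{kn}), $\pi(n+1)-k_n$ and $\RG k_n$ both lie between $0$ and $2\pi(n+1)/s_0$. The tachyon has $M=-1+O(1/u)$, near which ${\cal E}$ is smooth. Two levels become massless:
\begin{equation}\label{light}
M'=\frac{D(T_0^2-1)}{12\pi T_0u}+O(u^{-2}),\qquad M''=\frac{D(T_0^2-1)-24T_0^2}{12\pi T_0u}+O(u^{-2}).
\end{equation}
Their total weights are $24-D$ and $D$.

All other levels tend to $M\ge1$. Their summed integrand differs from its Dirichlet limit by $O(u^{-1}Te^{-\pi T})$, and its $\RG$-derivative obeys the same bound. So only the levels (\ref{light}) can affect the limit.

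The function ${\cal E}(M)$ is an entire function plus a multiple of $M^{\nu-1}$, or of $M^{\nu-1}\ln M$ when $\nu$ is an integer. For $D\le23$ we have $\nu>2$. Then ${\cal E}'$ is bounded near zero and these levels give corrections of order $1/u$.

For $D=24,25$ we still have $|{\cal E}(M)-{\cal E}(0)|\le C|M|^{1/2}$ and $|{\cal E}'(M)|\le C|M|^{-1/2}$. With our choice of $T_0$, every level in (\ref{light}) that has nonzero weight satisfies $c/u\le|M|\le C/u$. Since $\RG M=O(1/u)$, we get $(1-\RG){\cal E}(M)={\cal E}(0)+O(u^{-1/2})$.

Thus, through order $g^0$,
\begin{equation}\label{final}
\lim_{u\to\infty}S(a_*(u),u)=S_p=\frac{(2\pi)^{D/2}}g\Big(1+g\,c_0(2\pi)^{D/2}I_D\Big),\qquad3\le D\le25 .
\end{equation}
The error is $O(u^{-1})$ for $D\le23$ and $O(u^{-1/2})$ for $D=24,25$. The limit does not depend on $T_0$.

\section{Discussion}

With the metric of \cite{BK}, the one-loop descent relation holds for $15\le p\le22$ and fails for $0\le p\le14$. At every fixed modulus the integrand has the correct Dirichlet limit in both ranges. Checks at fixed modulus, or term by term in $1/u$, therefore cannot see the failure.

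We do not interpret the growth (\ref{blow}) as a physical instability, since it is absent for the metric of section 8. It shows that a choice of Weyl factor can spoil even the value of the action at the infrared fixed point. Any proposal for a quantum BSFT has to be tested against this possibility.

Several questions remain. We have taken equal couplings in all $D$ directions. The bound (\ref{ray}) extends at once to unequal ones, but our treatment of $J_1$ does not. The prescription (\ref{new}) depends on $T_0$ off shell and changes the one-loop potential of \cite{BK}. We have not shown that different values of $T_0$ are related by field redefinitions. Nor have we addressed the off-shell factorization condition of \cite{CKL}. Finally, it would be useful to know whether a similar saddle occurs for the linear tachyon profile of the superstring.

\end{document}
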